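\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\par\smallskip\noindent\hskip1em\textit{#1}\par\smallskip}

\title{Multigraphs stop jumping at $(73-\sqrt5)/22$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tur\'an problems for multigraphs with edge multiplicities at most~$q$ go back to work of Brown, Erd\H{o}s, and Simonovits from the 1970s. A number $\alpha\in[0,q)$ is a jump if some interval $(\alpha,\alpha+\eps)$ contains no Tur\'an density of a family of such multigraphs. R\"odl and Sidorenko showed that non-jumps exist for $q\ge4$, which left the problem of deciding which numbers are jumps.

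We solve this problem for every $q\ge5$. The non-jumps are the number~$3$, the terms of an explicit sequence $\frac{16}5,\frac{45}{14},\frac{119}{37},\dots$ increasing to $\gamma=(73-\sqrt5)/22$, and all numbers in $[\gamma,q)$. In fact, every number in $[\gamma,q]$ is a Tur\'an density, and only countably many smaller numbers are. For $q=4$ the non-jumps are~$3$ and the numbers $3+1/(5-\beta)$, where $\beta<4$ is a Tur\'an density.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorems of Tur\'an~\cite{T} and of Erd\H{o}s, Stone, and Simonovits~\cite{ESt,ESi}, the Tur\'an density of a family of graphs is one of $0,\frac12,\frac23,\dots$ or~$1$. The jumping conjecture predicted that some of this discreteness survives in richer structures, namely that no Tur\'an density can be approached from above by others. For hypergraphs it was disproved by Frankl and R\"odl~\cite{FR}. Recently Liu and Pikhurko~\cite{LP} showed that hypergraph Tur\'an densities even fill an interval.

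This paper concerns the same question for multigraphs. A \emph{$q$-multigraph} is a finite loopless multigraph in which every pair of vertices is joined by at most~$q$ edges. For a (possibly infinite) family~$\cF$ of $q$-multigraphs, each having an edge, let $\ex_q(n,\cF)$ be the largest number of edges in a $q$-multigraph on~$n$ vertices with no member of~$\cF$ as a (not necessarily induced) submultigraph. By averaging, the ratio $\ex_q(n,\cF)/\binom n2$ is non-increasing. Its limit $\pi_q(\cF)$ is the \emph{Tur\'an density} of~$\cF$, and we put
\[
\Pi_q=\{\pi_q(\cF):\cF\text{ is a family of $q$-multigraphs}\}\,.
\]
A number $\alpha\in[0,q)$ is a \emph{jump} for~$q$ if $\Pi_q\cap(\alpha,\alpha+\eps)=\varnothing$ for some $\eps>0$, and a \emph{non-jump} otherwise.

Brown, Erd\H{o}s, and Simonovits~\cite{BES1,BES2} and Sidorenko~\cite{Sid} proved that for $q=2$ every number is a jump. R\"odl and Sidorenko~\cite{RS} disproved the conjecture for $q\ge4$ by showing that the integers $3,\dots,q-1$ are non-jumps. Horn, La Fleur, and R\"odl~\cite{HLR} later obtained results at both ends of the range. They showed that all numbers in $[0,2)$ are jumps for every~$q\ge3$, and that for rational $r\in(0,1]$ the number $q-r$ is a non-jump once~$q$ is large in terms of~$r$. As far as we know, this is all that has been published on the location of the jumps (see also the account in~\cite{Shaw}).

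Our first result determines~$\Pi_q$ up to a countable set. Throughout, we write
\[
g(s)=3+\frac1{5-s}\,,\qquad \tau=\frac{3-\sqrt5}2\,,\qquad \gamma=g(\tau)=\frac{73-\sqrt5}{22}=3.21654\ldots
\]

\begin{theorem}\label{thm:interval}
For every $q\ge5$ we have $[\gamma,q]\subseteq\Pi_q$, while $\Pi_q\cap[0,\gamma)$ is countable.
\end{theorem}

Its second assertion comes from our main result, which is a complete list of the non-jumps. Let $f_0=0$, $f_1=1$, and $f_{k+1}=3f_k-f_{k-1}$ be the Fibonacci numbers with even index, and put $s_k=f_k/f_{k+1}$. The sequence $(s_k)_{k\ge0}=(0,\frac13,\frac38,\frac8{21},\dots)$ satisfies $s_{k+1}=1/(3-s_k)$ and increases to~$\tau$.

\begin{theorem}\label{thm:main}
For every $q\ge5$, the set of non-jumps for~$q$ is
\[
\{3\}\cup\{g(s_k):k\ge0\}\cup[\gamma,q)=\Big\{3,\frac{16}5,\frac{45}{14},\frac{119}{37},\dots\Big\}\cup[\gamma,q)\,.
\]
\end{theorem}

The assumption $q\ge5$ cannot be weakened, as the next result shows.

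\begin{theorem}\label{thm:four}
The set of non-jumps for $q=4$ is $\{3\}\cup\{g(\beta):\beta\in\Pi_4,\ \beta<4\}$. Moreover, $\Pi_4$ is countable.
\end{theorem}

Since $\Pi_q\subseteq\Pi_{q+1}$ (see Lemma~\ref{lem:attained}), it also follows that there are no non-jumps for $q\le3$. The case $q=3$ was left open in~\cite{HLR}.

Our approach resembles a scheme that King, Sales, and Sch\"ulke~\cite{KSS} used for uniform Tur\'an densities. They show that the Lagrangian of every palette is attained as a density, and they transfer non-jumps along this fact. Their main step uses Ramsey's theorem to describe a given host by a single weighted palette. Both ideas have counterparts for multigraphs, where palettes are the matrices of Brown, Erd\H{o}s, and Simonovits. The argument of~\cite{KSS} allows an arbitrarily small error in the density. No such error is affordable when proving that a number is a jump, and we avoid it by means of root systems.

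Several other ingredients have precedents in spectral graph theory. Replacing a large clique by a single new vertex is an idea of Hoffman~\cite{H2}, and root systems entered the subject through Cameron, Goethals, Seidel, and Shult~\cite{CGSS}. The digit expansion behind Theorem~\ref{thm:interval} is modelled on Shearer's proof~\cite{She} that spectral radii of graphs are dense beyond $\sqrt{2+\sqrt5}$. Theorem~\ref{thm:main} resembles the description of their limit points due to Hoffman~\cite{H1} and Shearer.

Section~\ref{sec:prelim} collects notation and tools. In Section~\ref{sec:palettes} we introduce palettes and state a structural result on non-jumps, Theorem~\ref{thm:structure}. The three theorems above are deduced from it in Section~\ref{sec:deduce}, and it is proved in Section~\ref{sec:proof}. We end with some remarks in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

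For a real symmetric matrix~$Q$ with finite index set~$V$ we write $Q(y,z)=y^{\mathsf T}Qz$, and $Q[X]$ denotes the principal submatrix on $X\subseteq V$. An index is identified with the corresponding unit vector. Thus $Q(a,b)$ is an entry of~$Q$, and $a-b$ is a vector. The all-ones matrix is~$J$, and \emph{semidefinite} always means positive semidefinite. A \emph{weighting} is a non-negative vector whose coordinates sum to~$1$. The \emph{Lagrangian}~$\Lambda_Q$ is the maximum of $Q(x,x)$ over all weightings~$x$.

We identify a multigraph~$G$ with its adjacency matrix. If~$G$ has~$n$ vertices, then it has at most $\Lambda_Gn^2/2$ edges. The Lagrangian is monotone under taking submultigraphs. It does not change under blow-ups, that is, under replacing the vertices by non-empty independent sets. Suitable large blow-ups of~$G$ have edge density tending to~$\Lambda_G$.

\begin{lemma}\label{lem:sample}
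For every $m\ge1$, every multigraph~$G$ has an induced submultigraph on at most~$m$ vertices with Lagrangian at least $(1-1/m)\Lambda_G$.
\end{lemma}

\begin{proof}
Sample~$m$ vertices independently according to an optimal weighting, and let~$y$ be their average. The expectation of $G(y,y)$ is $(1-1/m)\Lambda_G$.
\end{proof}

Call~$G$ \emph{$\alpha$-critical} if $\Lambda_G>\alpha$ and all proper induced submultigraphs of~$G$ have Lagrangian at most~$\alpha$. The next lemma is standard in the theory of copositive matrices (compare~\cite{CHL}).

\begin{lemma}\label{lem:critical}
Let~$G$ be $\alpha$-critical and let~$x$ be an optimal weighting. Then $G(v,x)=\Lambda_G$ for every vertex~$v$, and any two vertices are adjacent. The matrix $M=\alpha J-G$ is not semidefinite, but all its proper principal submatrices are.
\end{lemma}

\begin{proof}
By criticality, all coordinates of~$x$ are positive. The first and second order conditions for a maximum give $G(v,x)=\Lambda_G$ for all~$v$, and $M(y,y)=-G(y,y)\ge0$ whenever~$y$ has coordinate sum~$0$. If two vertices were non-adjacent, then moving all the weight from one to the other would give an optimal weighting with a zero coordinate.

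Clearly $M(x,x)<0$. Suppose that $M(y,y)<0$ for some~$y$ with a zero coordinate. The coordinate sum of~$y$ is non-zero, so we may take it to be~$1$. The quadratic form of~$M$ is convex on the line through~$x$ and~$y$, and hence it is negative on the segment between them. This segment contains a weighting with a zero coordinate, contrary to criticality.
\end{proof}

\begin{dfn}
A sequence $(Q_n)$ of symmetric matrices is \emph{locally semidefinite} if, for every~$m$ and all sufficiently large~$n$, all principal submatrices of~$Q_n$ of order at most~$m$ are semidefinite.
\end{dfn}

For such a sequence and large~$n$, the inequalities of Cauchy--Schwarz and Bessel apply to any bounded number of vectors whose supports have bounded size.

We quote two more results. The second is a consequence of the classification of irreducible root lattices; see~\cite{CGSS} or~\cite[Chapter~4]{CS}.

\begin{theorem}[R\"odl and Sidorenko~\cite{RS}]\label{thm:RS}
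The number~$3$ is a non-jump for $q=4$.
\end{theorem}

\begin{theorem}\label{thm:roots}
Let~$W$ be a finite set of vectors of squared length~$2$ with integer inner products. Suppose that~$W$ spans a space of dimension at least~$9$ and cannot be split into two non-empty, mutually orthogonal sets. Then the span of~$W$ has a linear isometric embedding into some~$\RR^I$ under which every member of~$W$ takes the form $\pm\mathbf e_i\pm\mathbf e_j$ with $i\ne j$.
\end{theorem}

\section{Palette Lagrangians}\label{sec:palettes}

We allow the loops of a palette to be arbitrary Tur\'an densities.

\begin{dfn}
A \emph{$q$-palette} is a symmetric matrix~$P$, indexed by a finite set of \emph{colours}, whose off-diagonal entries lie in $\{0,\dots,q\}$ and whose diagonal entries lie in~$\Pi_q$. We call $P(a,a)$ the \emph{loop} at~$a$. The palette is \emph{integral} if all loops are integers.
\end{dfn}

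The following lemma is the multigraph counterpart of the main theorem of~\cite{KSS}. Its first assertion is essentially due to Brown and Simonovits~\cite{BS}, and the hypergraph version is in~\cite{P}.

\begin{lemma}\label{lem:attained}
The set~$\Pi_q$ is the closure of the set of Lagrangians of $q$-multigraphs. It contains the Lagrangian of every $q$-palette.
\end{lemma}

\begin{proof}
Suppose that $\Lambda_{G_n}\to\beta$, and let~$\cF$ be the family of all $q$-multigraphs with Lagrangian greater than~$\beta$. Then $\pi_q(\cF)\le\beta$. Fix~$m$ and apply Lemma~\ref{lem:sample} to each~$G_n$. Some submultigraph~$H$ is obtained infinitely often, and it satisfies $(1-1/m)\beta\le\Lambda_H\le\beta$. The blow-ups of~$H$ are $\cF$-free, so $\pi_q(\cF)\ge(1-1/m)\beta$. Hence $\pi_q(\cF)=\beta$.

Conversely, let $\beta=\pi_q(\cF)$ for some family~$\cF$, and fix $m\ge2$ and $\eps>0$. In a large extremal multigraph, a positive proportion of the $m$-sets span at least $(\beta-\eps)\binom m2$ edges. Apply the pigeonhole principle and Erd\H{o}s's theorem~\cite{E} that dense $m$-uniform hypergraphs contain large complete $m$-partite subhypergraphs. We get a multigraph~$H$ with~$m$ vertices and at least $(\beta-\eps)\binom m2$ edges all of whose blow-ups are $\cF$-free. Thus $(1-1/m)(\beta-\eps)\le\Lambda_H\le\beta$.

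Finally, let~$P$ be a $q$-palette. Replace each colour~$a$ by a $q$-multigraph~$G_a$ with Lagrangian close to $P(a,a)$, and join each vertex of~$G_a$ to each vertex of~$G_b$ by $P(a,b)$ edges. The result has the same Lagrangian as the matrix obtained from~$P$ by changing the loops to the numbers~$\Lambda_{G_a}$. This can be made arbitrarily close to~$\Lambda_P$.
\end{proof}

In particular, $\Pi_q$ is closed, it is contained in $\Pi_{q+1}$, and it contains $0,1,\dots,q$.

We need two kinds of palettes. The first has two colours with loops $a,b<m$, joined with multiplicity~$m$. Here $m-P(x,x)=(m-a)x_1^2+(m-b)x_2^2$, so its Lagrangian $a\oplus_mb$ is given by
\begin{equation}\label{eq:join}
\frac1{m-(a\oplus_mb)}=\frac1{m-a}+\frac1{m-b}\,.
\end{equation}
Note that $3\oplus_4\beta=g(\beta)$.

\begin{dfn}
For $\lambda_0,\dots,\lambda_k\in\Pi_5$, the \emph{path palette} $P(\lambda_0,\dots,\lambda_k)$ has colours $u,v_0,\dots,v_k$. The loop at~$u$ is~$3$ and the loop at~$v_i$ is~$\lambda_i$. Pairs containing~$v_0$ are first given multiplicity~$4$, and all other pairs multiplicity~$3$. Then the multiplicity of each pair $v_{i-1}v_i$ is raised by~$1$.
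\end{dfn}

This is a $5$-palette. Its Lagrangian is governed by a continued fraction.

\begin{lemma}\label{lem:path}
Let $s<4$, let $t_1,\dots,t_k>0$, and let $t_{k+1}\ge0$. Suppose that the numbers
\[
\lambda_0=s-t_1\qquad\text{and}\qquad\lambda_i=3-\frac1{t_i}-t_{i+1}\quad(1\le i\le k)
\]
lie in~$\Pi_5$, and that $\varrho=\sum_{i=1}^kt_1\cdots t_i\le4-s$. Then $P=P(\lambda_0,\dots,\lambda_k)$ satisfies
\[
g(s)-t_{k+1}(t_1\cdots t_k)^2\le\Lambda_P\le g(s)\,.
\]
If $t_{k+1}=0$ and $\varrho<4-s$, then some optimal weighting is positive at~$u$.
\end{lemma}

\begin{proof}
Let~$x$ be a weighting and let~$x_i$ be the weight of~$v_i$. Then
\begin{align*}
P(x,x)&=3(1-x_0)^2+8x_0(1-x_0)+\lambda_0x_0^2+\sum_{i=1}^k\big(2x_{i-1}x_i-(3-\lambda_i)x_i^2\big)\\
&=g(s)-(5-s)\Big(x_0-\frac1{5-s}\Big)^2-\sum_{i=1}^k\frac{(x_i-t_ix_{i-1})^2}{t_i}-t_{k+1}x_k^2\,.
\end{align*}
This proves the upper bound. For the other assertions take $x_0=1/(5-s)$ and $x_i=t_ix_{i-1}$. The weight left for~$u$ is $(4-s-\varrho)/(5-s)\ge0$.
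\end{proof}

Our structural result says that a non-jump below~$4$ always comes from a colour with loop~$3$ whose weighted degree is asymptotically equal to that non-jump.

\begin{dfn}
A sequence $(P_n)$ of integral $q$-palettes is \emph{$\alpha$-tame} if $(\alpha J-P_n)$ is locally semidefinite.
\end{dfn}

In an $\alpha$-tame sequence, all subpalettes of any fixed size eventually have Lagrangian at most~$\alpha$.

\begin{theorem}\label{thm:structure}
Let $\alpha<4$ be a non-jump for~$q$. Then $\alpha\ge3$, and there is an $\alpha$-tame sequence $(P_n)$ with colour sets $V_n\cup\{u\}$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} $P_n[V_n]$ is a $q$-multigraph in which any two vertices are adjacent,
\item\label{it:b} $P_n(u,u)=3$, and
\item\label{it:c} there are weightings~$x^n$ supported on~$V_n$ with $P_n(a,x^n)=\alpha+o(1)$, uniformly over all $a\in V_n\cup\{u\}$.
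\end{enumerate}
\end{theorem}

\section{Proofs of Theorems~\ref{thm:interval},~\ref{thm:main}, and~\ref{thm:four}}\label{sec:deduce}

We begin with the interval, for which Theorem~\ref{thm:structure} is not needed.

\begin{lemma}\label{lem:interval}
For $q\ge5$ we have $[\gamma,q]\subseteq\Pi_q$.
\end{lemma}

\begin{proof}
Consider the set of digits
\[
D=\Big\{0,\frac12,\frac23,1,\frac54,\frac43,\frac32,\frac85,\frac53\Big\}\,.
\]
It is contained in~$\Pi_2$. Indeed, complete graphs have Lagrangians $1-1/n$, their doubles have Lagrangians $2-2/n$, and $\frac54=\frac12\oplus_2\frac12$.

For $\lambda\in D$ put $I_\lambda=[\lambda+\tau,1+2\lambda/3]$. As $\tau<0.382$, the left endpoints of these intervals from the second one on are less than
\[
0.882,\quad1.049,\quad1.382,\quad1.632,\quad1.716,\quad1.882,\quad1.982,\quad2.049\,.
\]
The right endpoints, from the first one on, are $1,\frac43,\frac{13}9,\frac53,\frac{11}6,\frac{17}9,2,\frac{31}{15},\frac{19}9$. So consecutive intervals overlap, and their union is $[\tau,\frac{19}9]$.

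Fix $s\in[\tau,\frac{19}9]$ and put $\sigma_0=s$. Given $\sigma_i\in[\tau,\frac{19}9]$, choose $\lambda_i\in D$ with $\sigma_i\in I_{\lambda_i}$, and set
\[
t_{i+1}=\sigma_i-\lambda_i\in[\tau,1]\,,\qquad\sigma_{i+1}=3-\frac1{t_{i+1}}\,.
\]
Since $3-1/\tau=\tau$, we have $\sigma_{i+1}\in[\tau,2]$, so the process continues forever.

We claim that $\varrho_{i,k}=\sum_{j=1}^kt_{i+1}\cdots t_{i+j}$ is at most $4-\sigma_i$ for all $i,k\ge0$. This is clear for $k=0$. By induction on~$k$,
\[
\varrho_{i,k+1}=t_{i+1}(1+\varrho_{i+1,k})\le t_{i+1}(5-\sigma_{i+1})=2t_{i+1}+1\le4-\sigma_i\,,
\]
where the last inequality is equivalent to $\sigma_i\le1+2\lambda_i/3$. In particular, $t_1\cdots t_k\to0$. By Lemma~\ref{lem:path} the Lagrangians of $P(\lambda_0,\dots,\lambda_k)$ tend to~$g(s)$, and Lemma~\ref{lem:attained} gives $g(s)\in\Pi_5$. Hence $[\gamma,g(\frac{19}9)]\subseteq\Pi_q$.

For $4\le m\le q$ let $\Sigma_m=\{1/(m-\beta):\beta\in\Pi_q,\ \beta<m\}$. This set contains $1/m$, and by~\eqref{eq:join} it is closed under addition. So if it contains a closed interval of length at least $1/m$, then it contains all larger numbers. Now $\Sigma_4$ contains the interval from $1+1/(4-\tau)<1.277$ to $1+\frac9{17}>1.529$, whose length exceeds~$\frac14$. Therefore $[\gamma,4]\subseteq\Pi_q$. If $5\le m\le q$ and $[\gamma,m-1]\subseteq\Pi_q$, then $\Sigma_m$ contains $[1/(m-\gamma),1]$, whose length exceeds~$\frac25$. Thus $[\gamma,m]\subseteq\Pi_q$, and the lemma follows by induction on~$m$.
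\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:structure}]
By Theorem~\ref{thm:RS} and Lemma~\ref{lem:interval}, the number~$3$ and all numbers in $[\gamma,q)$ are non-jumps. Next, fix $k\ge0$ and apply Lemma~\ref{lem:path} with $s=s_k$ and $t_i=s_{k+1-i}$. Then all~$\lambda_i$ vanish, $t_{k+1}=0$, and $\varrho\le\tau/(1-\tau)<1$. So the path palette has Lagrangian $g(s_k)$, with an optimal weighting that is positive at~$u$. By Theorem~\ref{thm:RS} there are arbitrarily small $\eps>0$ with $3+\eps\in\Pi_q$. Changing the loop at~$u$ to $3+\eps$ gives a $q$-palette with Lagrangian in $(g(s_k),g(s_k)+\eps]$. Hence $g(s_k)$ is a non-jump.

Conversely, let $\alpha<\gamma$ be a non-jump other than~$3$. Theorem~\ref{thm:structure} gives $\alpha>3$, together with palettes~$P_n$ and weightings~$x^n$. We take~$n$ large, drop it from the notation, and write $M=\alpha J-P$.

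\begin{claim}\label{clm:w}
There is a vertex $w\in V$ with $P(u,w)=4$, and $P(u,v)=3$ for all other $v\in V$.
\end{claim}

\begin{proof}
Since $3\oplus_50=\frac{25}7>\gamma$, tameness gives $P(u,v)\le4$ for all $v\in V$. As $P(u,x)=\alpha+o(1)>3$, some vertex~$w$ has $P(u,w)=4$. A second such vertex would be adjacent to~$w$ by~\ref{it:a}. This would give a subpalette on three colours with Lagrangian at least $3\oplus_4\frac12=g(\frac12)>\gamma$.

Suppose that $P(u,v)\le2$ for some $v\in V$. As $M(v-u,v-u)=2P(u,v)-3$ is non-negative, we have $P(u,v)=2$ and $M(v-u,v-u)=1$. Tameness applied to $\{v,w\}$ gives $P(v,w)\le2\alpha<7$. So the vector $y=4u+w$ satisfies
\[
M(y,y)=25\alpha-80<1\qquad\text{and}\qquad M(y,v-u)=8-P(v,w)\ge2\,,
\]
contrary to the Cauchy--Schwarz inequality.
\end{proof}

The subpalette on $\{u,w\}$ shows that $\alpha\ge g(0)$. Hence $\alpha=g(s)$ with $0\le s<\tau$, and we must show that~$s$ is one of the numbers~$s_k$.

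Put $\hat w=w+(4-s)u$, and $\hat v=v-u$ for $v\in V\setminus\{w\}$. Define a matrix~$N$ on~$V$ by $N(a,b)=M(\hat a,\hat b)$. These matrices form a locally semidefinite sequence. By Claim~\ref{clm:w}, for all $v,v'\in V\setminus\{w\}$ we have
\[
N(w,w)=s\,,\qquad N(w,v)=4-P(w,v)\,,\qquad N(v,v')=3-P(v,v')\,.
\]
So all off-diagonal entries of~$N$ are integers, and $N(v,v)=3$ for $v\ne w$.

From $P(u,x)=3+x_w$ and~\ref{it:c} we get $x_w=1/(5-s)+o(1)$. Consequently
\[
\sum_{a\in V}x_a\hat a=x+\big((5-s)x_w-1\big)u=x+o(1)u\,.
\]
Together with~\ref{it:c}, this shows that
\begin{equation}\label{eq:null}
N(a,x)=o(1)\qquad\text{uniformly over }a\in V\,.
\end{equation}

A \emph{path of length~$j$} is a sequence of distinct vertices $w=v_0,v_1,\dots,v_j$ such that $N(v_i,v_l)$ is~$-1$ for $|i-l|=1$ and is~$0$ for $|i-l|\ge2$. To such a path we attach the vector $y=\sum_{i=0}^jf_{j+1-i}v_i$. The recursion for the numbers~$f_i$ gives
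\begin{equation}\label{eq:y}
N(v_i,y)=0\quad(1\le i\le j),\qquad N(w,y)=(s-s_j)f_{j+1},\qquad N(y,y)=(s-s_j)f_{j+1}^2\,.
\end{equation}

\begin{claim}\label{clm:extend}
If $s>s_j$ and~$n$ is large, then every path of length~$j$ extends to a path of length $j+1$.
\end{claim}

\begin{proof}
We have $f_i=(\tau^{-i}-\tau^i)/\sqrt5$, and hence $\tau f_{j+1}-f_j=\tau^{j+1}$. Therefore
\[
0<N(y,y)<(\tau-s_j)f_{j+1}^2=\tau^{j+1}f_{j+1}<\frac1{\sqrt5}\,.
\]
By~\eqref{eq:null} we have $\sum_ax_aN(a,y)=o(1)$, whereas the term $x_wN(w,y)$ tends to a positive constant. So $N(v,y)<0$ for some vertex~$v$. By~\eqref{eq:y}, this vertex is not on the path.

Put $c_i=-N(v,v_i)\in\ZZ$, so that $\varphi=-N(v,y)=\sum_ic_if_{j+1-i}$ is a positive integer. The Cauchy--Schwarz inequality gives $\varphi^2<3/\sqrt5$ and $c_0^2\le3s<2$. Thus $\varphi=1$ and $|c_0|\le1$. For $1\le i\le j$ the vectors~$y$ and~$v_i$ are orthogonal with respect to~$N$, so Bessel's inequality yields
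\[
3=N(v,v)\ge\frac1{N(y,y)}+\frac{c_i^2}3>\sqrt5+\frac{c_i^2}3\,.
\]
Hence $|c_i|\le1$ for all~$i$.

Since $f_2-f_1=2$ and $f_{l+1}\ge2f_l$, we have $f_l-(f_1+\dots+f_{l-1})\ge2$ for all $l\ge2$. So the equation $\sum_ic_if_{j+1-i}=1$ forces $c_0=\dots=c_{j-1}=0$ and $c_j=1$. We may therefore take $v_{j+1}=v$.
\end{proof}

Suppose that $s_k<s<s_{k+1}$ for some~$k$. Starting from the path of length~$0$, Claim~\ref{clm:extend} produces a path of length $k+1$ for all large~$n$. Its vector satisfies $N(y,y)<0$ by~\eqref{eq:y}, which contradicts local semidefiniteness. So $s=s_k$ for some~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval} using Theorem~\ref{thm:main}]
The inclusion is Lemma~\ref{lem:interval}. The jumps that belong to~$\Pi_q$ are left endpoints of pairwise disjoint open intervals, so there are countably many of them. By Theorem~\ref{thm:main}, there are also only countably many non-jumps below~$\gamma$.
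\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four} using Theorem~\ref{thm:structure}]
By Theorem~\ref{thm:RS}, there are $\lambda_n\in\Pi_4$ strictly decreasing to~$3$. For $\beta\in\Pi_4$ with $\beta<4$, the densities $\lambda_n\oplus_4\beta$ strictly decrease to~$g(\beta)$. So all the listed numbers are non-jumps.

Conversely, let $\alpha\ne3$ be a non-jump for $q=4$. Theorem~\ref{thm:structure} gives $\alpha>3$, together with~$P_n$ and~$x^n$. Let $Z_n=\{v\in V_n:P_n(u,v)=4\}$, and let~$p_n$ be the total weight of~$Z_n$. Since $P_n(u,x^n)\le3+p_n$, we have $p_n\ge\alpha-3-o(1)$. In particular $Z_n\ne\varnothing$ for large~$n$.

Passing to a subsequence, we may assume that the Lagrangians~$\beta_n$ of $P_n[Z_n]$ converge to some $\beta\in\Pi_4$. For every~$m$, Lemma~\ref{lem:sample} and tameness give $(1-1/m)\beta\le\alpha$ and, after adding the colour~$u$, also $g((1-1/m)\beta)\le\alpha$. Hence $\beta<4$ and $g(\beta)\le\alpha$.

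On the other hand, average~\ref{it:c} over $v\in Z_n$ with weights $x^n_v/p_n$. As all multiplicities are at most~$4$, this gives
\[
\alpha+o(1)\le4(1-p_n)+\beta_np_n=4-(4-\beta_n)p_n\,.
\]
In the limit we get $\alpha\le4-(4-\beta)(\alpha-3)$, which is equivalent to $\alpha\le g(\beta)$. Thus $\alpha=g(\beta)$.

Finally, passing from $g(\beta)$ to~$\beta$ decreases the positive quantity $1/(4-\,\cdot\,)$ by~$1$. So every element of $\Pi_4\setminus\{4\}$ arises by applying~$g$ finitely often to~$3$ or to a jump in~$\Pi_4$. As there are countably many such jumps, $\Pi_4$ is countable.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:proof}

A non-jump gives arbitrarily large critical multigraphs. By Lemma~\ref{lem:critical}, their matrices $\alpha J-G$ are locally semidefinite but not semidefinite. We show that this can only happen in the presence of large cliques of multiplicity~$3$. Without such cliques, Ramsey's theorem provides a bounded palette such that every vertex lies within squared distance~$2$ of one of its colours.

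The first lemma passes from local to global semidefiniteness in that situation. Call an index~$v$ of a symmetric matrix~$Q$ \emph{short} if its row consists of integers and $Q(v,v)\in\{0,2\}$. When all indices are short, the lemma amounts to the known fact that signed graphs with least eigenvalue at least~$-2$ are characterised by finitely many forbidden subgraphs (see~\cite{JP}).

\begin{lemma}\label{lem:global}
For every finite set $T\subseteq\RR$ and every integer $r\ge2$ there is an~$m$ with the following property. Let~$Q$ be a symmetric matrix with entries in~$T$ in which all but at most~$r$ indices are short. If all principal submatrices of~$Q$ of order at most~$m$ are semidefinite, then so is~$Q$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such matrices $Q=Q_n$, with orders tending to infinity, which are not semidefinite although all their proper principal submatrices are. Let~$E$ be a set of exactly~$r$ indices containing all those that are not short. Let~$W$ be the set of remaining indices, and let $C=\max T$.

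We first note that $Q[W]$ is positive definite. Suppose that $y\ne0$ is supported on~$W$ and $Q(y,y)=0$. As $Q[W\cup\{e\}]$ is semidefinite for each $e\in E$, we get $Qy=0$. Take~$z$ with $Q(z,z)<0$. Subtracting a suitable multiple of~$y$ from~$z$ makes a coordinate vanish without changing $Q(z,z)$, a contradiction.

We may thus regard~$W$ as a basis of a Euclidean space with Gram matrix $Q[W]$. Its vectors have squared length~$2$ and integer inner products. For $e\in E$, let~$\phi_e$ be the vector in this space with $\langle\phi_e,w\rangle=Q(e,w)$ for all $w\in W$. Since $Q[W\cup\{e\}]$ is semidefinite, $\|\phi_e\|^2\le C$.

Split~$W$ into the connected components of the non-orthogonality relation. Each component contains some~$w$ with $Q(e,w)\ne0$ for some $e\in E$, for otherwise~$Q$ would be block diagonal with semidefinite blocks. The projection of this~$\phi_e$ onto the span of the component has squared length at least~$\frac12$. So there are at most $2Cr$ components. After passing to a subsequence and relabelling, we may assume the following. Some components form a fixed set~$S$ for which $Q[E\cup S]$ does not depend on~$n$. The other components, which we call \emph{large}, have sizes tending to infinity.

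Apply Theorem~\ref{thm:roots} to the large components, using disjoint sets of coordinates. This embeds $W\setminus S$ into some~$\RR^I$, where we keep only the coordinates that are used. Let~$\Gamma$ be the graph on~$I$ with an edge $ij$ for each vector $\pm\mathbf e_i\pm\mathbf e_j$ in $W\setminus S$. The coordinates of a large component induce a connected subgraph of~$\Gamma$. By linear independence, there are at least as many of them as there are vectors in the component.

\begin{claim}
For large~$n$ and every $e\in E$ there is some $y_e\in\ZZ^I$ with $\|y_e\|^2\le4C$ and $\langle y_e,w\rangle=Q(e,w)$ for all $w\in W\setminus S$.
\end{claim}

\begin{proof}
Let $\phi\in\RR^I$ be the projection of~$\phi_e$ onto the span of $W\setminus S$. For every edge $ij$ of~$\Gamma$, one of the numbers $\phi_i\pm\phi_j$ is an integer. Hence the distance from~$\phi_i$ to the nearest integer is constant on each component of~$\Gamma$. The components are large and $\|\phi\|^2\le C$, so this distance is less than~$\frac12$.

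Obtain~$y_e$ by rounding each coordinate of~$\phi$ to the nearest integer. This at most doubles its absolute value. For $w\in W\setminus S$, the number $\langle y_e-\phi,w\rangle$ is an integer of absolute value less than~$1$, and so it vanishes.
\end{proof}

Passing to a further subsequence, we may assume that the integers $\langle y_e,y_{e'}\rangle$ do not depend on~$n$. For $c\in\RR^{E\cup S}$ put $y_c=\sum_{e\in E}c_ey_e$. Then the quadratic form $R(c)=Q(c,c)-\|y_c\|^2$ does not depend on~$n$ either. For $\zeta\in\RR^{W\setminus S}$ and $z=\sum_w\zeta_ww\in\RR^I$ we have
\begin{equation}\label{eq:square}
Q(c+\zeta,c+\zeta)=Q(c,c)+2\langle y_c,z\rangle+\|z\|^2=R(c)+\|y_c+z\|^2\,.
\end{equation}
Since~$Q$ is not semidefinite, we can fix some~$c$, independent of~$n$, with $R(c)<0$. The vector~$y_c$ has at most $4Cr$ non-zero coordinates, and $\|y_c\|_1\le4C\|c\|_1$.

Fix an integer~$L$ with $(4C\|c\|_1)^2/L<-R(c)$. For large~$n$, every $i\in I$ lies in a subtree of~$\Gamma$ with~$L$ vertices. For each vertex~$l$ of this tree, the span of the corresponding $L-1$ vectors of~$W$ contains $\mathbf e_i-\mathbf e_l$ or $\mathbf e_i+\mathbf e_l$. Averaging over~$l$, we see that it contains a vector at distance $L^{-1/2}$ from~$\mathbf e_i$.

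Do this for every~$i$ in the support of~$y_c$. We obtain a combination~$z$ of at most $4CrL$ vectors of $W\setminus S$ with $\|y_c+z\|^2\le\|y_c\|_1^2/L<-R(c)$. By~\eqref{eq:square}, a principal submatrix of order at most $r+|S|+4CrL$ is not semidefinite. For large~$n$ this is a proper submatrix, a contradiction.
\end{proof}

The second lemma turns a large clique into a colour with a loop. A \emph{$j$-clique} in a palette is a set of colours with loop~$0$, any two of which have multiplicity exactly~$j$.

\begin{lemma}\label{lem:centre}
Let $\alpha<4$ and $j\in\{2,3\}$. Let $(P_n)$ be an $\alpha$-tame sequence containing $j$-cliques~$K_n$ with $|K_n|\to\infty$. For large~$n$ and every colour~$v$, there is an integer $p(v)$ such that $P_n(v,k)=p(v)$ for all but at most $24q$ colours $k\in K_n$.

Adding a new colour~$u$ with loop~$j$ and with multiplicity $p(v)$ to each~$v$ gives an $\alpha$-tame sequence.
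\end{lemma}

We call~$u$ the \emph{centre} of~$K_n$, and we call $k\in K_n$ \emph{typical} for~$v$ if $P_n(v,k)=p(v)$.

\begin{proof}
Write $M=\alpha J-P_n$. Its restriction to~$K_n$ is $(\alpha-j)J$ plus~$j$ times the identity matrix. Suppose that $P_n(v,\cdot)$ takes two different values on sets $K',K''\subseteq K_n$ of size~$24$, being constant on each. Let~$y$ be the indicator vector of~$K'$ minus that of~$K''$. Then $|M(v,y)|\ge24$, while $M(y,y)=48j\le144$ and $M(v,v)<4$. For large~$n$ this contradicts the Cauchy--Schwarz inequality. So at most one of the $q+1$ possible values occurs~$24$ times or more, which proves the first assertion.

Now fix~$m$. There are finitely many integral $q$-palettes~$P$ with at most~$m$ colours. So there is an $\eps>0$ such that, for each of them, $\alpha J-P$ is either semidefinite or has an eigenvalue below~$-\eps$. Fix an integer $h>3/\eps$, and let~$X$ be a set of fewer than~$m$ old colours. For large~$n$ we can choose~$h$ colours in $K_n\setminus X$ that are typical for all $v\in X$. Their average~$\bar k$ satisfies
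\[
M(\bar k,v)=\alpha-p(v)\quad(v\in X)\,,\qquad M(\bar k,\bar k)=\alpha-j+\frac jh\,.
\]
By tameness, the new matrix on $X\cup\{u\}$ therefore becomes semidefinite when $j/h<\eps$ is added to one diagonal entry. So it has no eigenvalue below~$-\eps$, and hence it is semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:attained}, there are $q$-multigraphs~$G_n$ with $\Lambda_{G_n}>\alpha$ and $\Lambda_{G_n}\to\alpha$. Deleting vertices, we may assume that they are $\alpha$-critical. Their vertex sets~$V_n$ have sizes tending to infinity, since there are only finitely many $q$-multigraphs of each order. By Lemma~\ref{lem:critical}, the sequence $(G_n)$ is $\alpha$-tame, but no matrix $\alpha J-G_n$ is semidefinite.

Call a set of vertices \emph{heavy} if all its pairs have multiplicity at least~$3$. After passing to a subsequence, one of the following cases occurs.

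\case{Case 1: The multigraphs~$G_n$ have heavy sets whose sizes tend to infinity.}

By Ramsey's theorem we may assume that, for a fixed $j\ge3$, there are $j$-cliques $K_n\subseteq V_n$ with $|K_n|\to\infty$. Tameness gives $j(1-1/h)\le\alpha$ for every~$h$. As $\alpha<4$, it follows that $j=3$ and $\alpha\ge3$.

Let~$P_n$ be obtained from~$G_n$ by adding the centre~$u$ of~$K_n$, and let~$x^n$ be an optimal weighting of~$G_n$. Then $(P_n)$ is $\alpha$-tame by Lemma~\ref{lem:centre}, and~\ref{it:b} holds. Lemma~\ref{lem:critical} gives~\ref{it:a}, as well as $P_n(v,x^n)=\Lambda_{G_n}$ for all $v\in V_n$. Each entry of the row of~$u$ differs by at most $24q^2/|K_n|$ from the average of the corresponding entries in the rows of~$K_n$. Hence $P_n(u,x^n)=\Lambda_{G_n}+o(1)$, and~\ref{it:c} follows.

\case{Case 2: For some~$L$, no~$G_n$ has a heavy set of size~$L$.}

We show that this case is impossible.

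\begin{claim}\label{clm:cover}
Along a subsequence, $(G_n)$ extends to an $\alpha$-tame sequence $(P_n)$ with the following property. There are sets~$E_n$ of colours, of bounded size, such that every colour $v\notin E_n$ has some $a(v)\in E_n$ with
\[
(\alpha J-P_n)\big(v-a(v),v-a(v)\big)\in\{0,2\}\,.
\]
\end{claim}

\begin{proof}
We add centres $u_1,u_2,\dots$ of $2$-cliques one at a time, starting from $P_n=G_n$. Suppose that $u_1,\dots,u_i$ have been added. Call $v\in V_n$ \emph{far} if $P_n(v,u_l)\ge3$ for all $l\le i$. Let~$X_n$ be a maximal set of far vertices in which all pairs have multiplicity at least~$2$.

If $|X_n|$ is bounded along a subsequence, we pass to this subsequence and stop. Otherwise $|X_n|\to\infty$. Since there is no heavy set of size~$L$, Ramsey's theorem then gives $2$-cliques $K_n^{i+1}\subseteq X_n$ whose sizes tend to infinity. We add their centre $u_{i+1}$ by Lemma~\ref{lem:centre}.

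The process stops before~$L$ centres have been added. Otherwise, for large~$n$, choose $v_L,v_{L-1},\dots,v_1$ in this order so that $v_l\in K_n^l$ is typical for $v_{l+1},\dots,v_L$. For $l<l'$, the vertex $v_{l'}$ was far when $K_n^{l'}$ was chosen, so
\[
G_n(v_l,v_{l'})=P_n(u_l,v_{l'})\ge3\,.
\]
Thus $v_1,\dots,v_L$ form a heavy set, a contradiction.

When the process stops, put $E_n=\{u_1,\dots,u_i\}\cup X_n$, and let $v\in V_n\setminus X_n$. If~$v$ is not far, choose a centre $a(v)$ with $P_n(v,a(v))\le2$. If~$v$ is far, then by maximality we can choose $a(v)\in X_n$ with $P_n(v,a(v))\le1$. In both cases
\[
(\alpha J-P_n)\big(v-a(v),v-a(v)\big)=2P_n(v,a(v))-P_n(a(v),a(v))
\]
is an even integer not exceeding~$2$. By tameness it is non-negative for large~$n$.
\end{proof}

Let~$Q_n$ be the matrix of the bilinear form $\alpha J-P_n$ in the basis consisting of the colours in~$E_n$ and the vectors $v-a(v)$ for $v\notin E_n$. Each basis vector involves at most two colours, so $(Q_n)$ is locally semidefinite. The entries of the matrices~$Q_n$ lie in a fixed finite set. The vectors $v-a(v)$ have coordinate sum~$0$, so their rows consist of integers. By Claim~\ref{clm:cover} they are short.

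Lemma~\ref{lem:global} now shows that~$Q_n$ is semidefinite for large~$n$. The same then holds for $\alpha J-P_n$ and for its principal submatrix $\alpha J-G_n$. This contradicts Lemma~\ref{lem:critical}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have located all jumps of $q$-multigraphs for $q\ge5$. The answer does not change if only finite families are allowed. Indeed, $\ex_q(n,\cF)$ depends only on the members of~$\cF$ with at most~$n$ vertices, and $\ex_q(n,\cF)/\binom n2$ is non-increasing. So $\pi_q(\cF)$ is the infimum of the densities of the finite subfamilies of~$\cF$. Together with Theorems~\ref{thm:interval},~\ref{thm:main}, and~\ref{thm:four}, this gives the following.

\begin{obs}
For $q\ge5$, the Tur\'an densities of finite families of $q$-multigraphs are dense in $[\gamma,q]$. For every $q\ge4$, the smallest non-jump is~$3$ and the second smallest is~$\frac{16}5$.
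\end{obs}

For $q=4$, Theorem~\ref{thm:four} describes the non-jumps in terms of~$\Pi_4$ rather than by an explicit list. Likewise, for $q\ge5$ we have not determined the countable set $\Pi_q\cap[0,\gamma)$, only the points at which it accumulates from above. Explicit descriptions of these two sets would complete the picture.

Finally, our proof gives no bound on the length of the gap that follows a jump. It would be interesting to estimate this length as the jump approaches~$3$, or one of the numbers~$g(s_k)$, from above.

\end{document}
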